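\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathscr{F}}
\renewcommand{\L}{\mathcal{L}}

\title{A Short Proof that $k$-Leaf Powers Have No Finite\\ Forbidden Induced Subgraph Characterization for $k\ge5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a $k$-leaf power if its vertices can be taken as the leaves of a tree so that adjacency means distance at most $k$. Dupr\'e la Tour, Lafond, Ndiaye and Vetta proved that, for every $k\ge5$, no finite list of forbidden induced subgraphs singles out the $k$-leaf powers among the strongly chordal graphs. We give a short, self-contained proof. It uses one graph, a power of a path with one extra vertex, together with an induced subgraph of it. The argument is the same for odd and even $k$, and it also yields the corresponding theorem for linear $k$-leaf powers.
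\end{abstract}

\section{Introduction}\label{sec:intro}

When can the adjacency relation of a graph be read as closeness in a tree? Nishimura, Ragde and Thilikos~\cite{NRT}, motivated by phylogenetics, made this precise as follows. A tree is a \emph{$k$-leaf root} of a graph $G$ if its leaves are the vertices of $G$, and two distinct leaves are adjacent in $G$ exactly when their distance in the tree is at most $k$. A graph with such a root is a \emph{$k$-leaf power}, and $\L(k)$ denotes the class of these graphs. This paper simplifies the proof that, for $k\ge 5$, the class $\L(k)$ has infinitely many minimal obstructions among the strongly chordal graphs.

\subsection{Background}

A graph is \emph{strongly chordal} if each cycle of length at least four has a chord, and each even cycle of length at least six has a chord whose ends are at odd distance along the cycle. Leaf powers are known to be strongly chordal. For $k\le4$, forbidding finitely many further induced subgraphs describes $\L(k)$ exactly~\cite{DGHN,BLS}. No such description exists for $\bigcup_k\L(k)$~\cite{Laf17}. On the algorithmic side, each $\L(k)$ can be recognized in polynomial time~\cite{Laf23}, while recognizing the union is NP-complete~\cite{DLN}.

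Dupr\'e la Tour, Lafond, Ndiaye and Vetta~\cite{DLNV} ruled out a finite description for every $k\ge5$. Theirs is the only earlier proof that we know of. It joins a top gadget, many interior gadgets and a bottom gadget at cut vertices. The top gadget relies on a lemma of Wagner and Brandst\"adt~\cite{WB} on powers of paths. Most of the work lies in the interior gadget, which is a different graph for odd and for even $k$. In each case its distances are determined using the four-point condition, and two leaf roots are built and checked.

We take from~\cite{DLNV} the plan of chaining gadgets, the idea of passing a bound on the nearest-neighbor distance across each cut vertex, and the use of parity. Our gadget $J$ is their top gadget with one vertex added, and for $k=5$ our gadget $I$ is their interior gadget with one vertex added. Lemma~\ref{lem:median} replaces their four-point arguments. The related principle that nested cliques force increasing distances appears in~\cite{NRT,WB,Duc}. None of these results is assumed below.

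\subsection{Overview and Results}

We prove the main theorem of~\cite{DLNV}. A graph is \emph{$\F$-free} if it has no induced subgraph isomorphic to a member of $\F$.

\begin{theorem}\label{thm:main}
Let $k\ge5$. There is no finite set $\F$ of graphs such that $\L(k)$ is the class of $\F$-free strongly chordal graphs.
\end{theorem}

The simplification comes from the choice of gadget. One graph serves at both ends of the chain, and deleting two of its vertices gives the interior gadget. All the required trees come from the tree that defines this graph, by adding at most one edge. The required distance bounds come from a single increasing sequence of integers. Parity is applied to just one pair of vertices, so the parity of $k$ plays no role.

Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from two lemmas, which are proved in Section~\ref{sec:gadgets}. Section~\ref{sec:linear} obtains the second theorem of~\cite{DLNV} from the same argument. It concerns \emph{linear $k$-leaf powers}~\cite{BHTV}, the graphs having a $k$-leaf root that is a subdivided caterpillar.

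\begin{theorem}\label{thm:linear}
Let $k\ge5$. There is no finite set $\F$ of graphs such that the linear $k$-leaf powers are the $\F$-free strongly chordal graphs.
\end{theorem}

\section{The Proof Modulo Two Lemmas}\label{sec:proof}

\subsection{Preliminaries}

Fix $k\ge5$ and put $r=k-2\ge3$. A \emph{placement} of a graph $G$ puts each vertex on a node of a tree, possibly several on the same node, so that distinct vertices $u,v$ are adjacent if and only if $d(u,v)\le r$. Here $d$ is the distance between their nodes. This is the usual passage from leaf roots to Steiner roots (see~\cite{BLS,Duc}).

A graph with at least three vertices is a $k$-leaf power if and only if it has a placement. Indeed, moving every leaf of a $k$-leaf root to its neighbor lowers the distance between any two distinct vertices by $2$. Conversely, given a placement, move each vertex to a new leaf attached to its node, and keep the smallest subtree containing the new leaves.

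For a placement of $G$ and a vertex $v$, let
\[
m(v)=\min\{d(u,v): u\in V(G)\setminus\{v\}\}.
\]

\subsection{The Proof of the Main Theorem}

In Section~\ref{sec:gadgets} we define two graphs $I$ and $J$, each with two distinguished vertices $b\ne t$, and prove the following.

\begin{lemma}\label{lem:forced}
Every placement of $J$ has $m(b)\le1$ and $m(t)\le r-1$. Every placement of $I$ with $m(b)\ge2$ has $m(t)\le r-1$.
\end{lemma}

\begin{lemma}\label{lem:exist}
The graph $J$ has a placement with $m(b)\ge1$ and $m(t)\ge r-1$. The graph $I$ has
\begin{enumerate}
\item a \emph{left} placement, with $m(b)\ge2$ and $m(t)\ge r-1$, and
\item a \emph{right} placement, with $m(b)\ge1$ and $m(t)\ge r$.
\end{enumerate}
\end{lemma}

For $n\ge1$, let $B_0,B_1,\dots,B_{n+1}$ be disjoint copies of $J,I,\dots,I,J$, in this order. Form $H_n$ by identifying, for $1\le j\le n+1$, the vertex $t$ of $B_{j-1}$ with the vertex $b$ of $B_j$. Call the resulting vertex $c_j$. We write $m_j$ for the function $m$ of a placement of $B_j$.

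\begin{lemma}\label{lem:chain}
The graph $H_n$ is not a $k$-leaf power, but $H_n-c_p$ is one for every $1\le p\le n+1$.
\end{lemma}

\begin{proof}
Suppose that $H_n$ has a placement, and restrict it to each $B_j$. No vertex of $B_{j-1}-c_j$ is adjacent to a vertex of $B_j-c_j$, so the triangle inequality gives
\[
m_{j-1}(t)+m_j(b)\ge r+1\qquad(1\le j\le n+1).
\]
Thus $m_{j-1}(t)\le r-1$ implies $m_j(b)\ge2$. For $j\le n$, this in turn implies $m_j(t)\le r-1$, by Lemma~\ref{lem:forced}. The same lemma gives $m_0(t)\le r-1$, so induction yields $m_{n+1}(b)\ge2$. As $B_{n+1}$ is a copy of $J$, this contradicts Lemma~\ref{lem:forced}.

Now fix $p$. Place each $B_j$ on a tree $T_j$ by Lemma~\ref{lem:exist}, using the left placement for $1\le j<p$ and the right placement for $p\le j\le n$. For each $j\in\{1,\dots,n+1\}$ other than $p$, identify the node of $t$ in $T_{j-1}$ with the node of $b$ in $T_j$. For $j=p$, join these two nodes by a new path of length $r+1$ instead. This puts the vertices of $H_n-c_p$ on one tree and preserves their distances within each gadget.

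It remains to show that $d(u,v)>r$ when $u$ and $v$ share no gadget. Name them so that the last gadget $B_i$ containing $u$ precedes the first gadget $B_j$ containing $v$. Then $u\ne t$ in $B_i$ and $v\ne b$ in $B_j$, so $d(u,v)\ge m_i(t)+m_j(b)$. This sum is at least $(r-1)+2$ if $j<p$, and at least $r+1$ if $i\ge p$. Otherwise $i<p\le j$, and the path from $u$ to $v$ contains the new path of length $r+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\F$ exists, and choose $n\ge1$ so that its members have at most $n$ vertices each. By Lemma~\ref{lem:exist}, $I$ and $J$ lie in $\L(k)$, so they are strongly chordal. Each cycle of $H_n$ stays inside one gadget, so $H_n$ is strongly chordal too. Since $H_n\notin\L(k)$, it contains an induced copy of a member of $\F$. This copy misses one of the $n+1$ vertices $c_p$. Hence $H_n-c_p$ is not $\F$-free, although it lies in $\L(k)$, a contradiction.
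\end{proof}

\section{The Gadget Graphs}\label{sec:gadgets}

Let $Q$ be the tree consisting of the path on the integers $1-r,\,2-r,\,\dots,\,r+1$, together with a further path of length $r-1$ from the node $r-1$ to a new node $t$ (Figure~\ref{fig:Q}). The vertices of $J$ are these integers and $t$, and two of them are adjacent when their distance in $Q$ is at most $r$. Thus two integers are adjacent when they differ by at most $r$, and the neighbors of $t$ are $r-2$, $r-1$ and $r$. We set
\[
I=J-\{-1,\,r\},\qquad b=0 .
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.1cm,y=0.55cm]
\draw (-4,0)--(6,0);
\draw (4,0)--(4,4);
\foreach \y in {1,2,3} \draw (3.93,\y)--(4.07,\y);
\foreach \x in {-4,-3,-2,0,1,2,3,4,6} \fill (\x,0) circle (2.5pt);
\foreach \x in {-1,5} \draw[fill=white] (\x,0) circle (2.5pt);
\foreach \x in {-4,-3,-2,-1,1,2,3,4,5,6} \node[below=3pt] at (\x,0) {$\x$};
\node[below=3pt] at (0,0) {$b=0$};
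\fill (4,4) circle (2.5pt);
\node[right=3pt] at (4,4) {$t$};
\end{tikzpicture}
\caption{The tree $Q$ for $r=5$. The dots are the vertices of $J$, and the black dots are those of $I$.}
\label{fig:Q}
\end{figure}

\subsection{The Forced Distances}

We need one fact about trees.

\begin{lemma}\label{lem:median}
Let $z,x,x',y,w$ be nodes of a tree, not necessarily distinct. If
\[
d(y,x')>\max\{d(y,z),d(y,x)\}\quad\text{and}\quad d(w,z)>\max\{d(w,x),d(w,x')\},
\]
then $d(z,x)<d(z,x')$.
\end{lemma}

\begin{proof}
Let $o$ be the node common to the three paths between $z$, $x$ and $x'$. Since $o$ is on the path from $z$ to $x$, it is on the path from $y$ to some $u\in\{z,x\}$. Then
\[
d(y,o)+d(o,u)=d(y,u)<d(y,x')\le d(y,o)+d(o,x').
\]
So, among $z,x,x'$, the least distance to $o$ is not attained by $x'$. The same argument with $w$ shows that it is not attained by $z$. It is therefore attained by $x$, and $d(o,x)<d(o,x')$. Now add $d(z,o)$ to both sides.
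\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forced}]
Take any placement of $J$ or of $I$, and let $\ell=r$ or $\ell=r-1$, respectively. The vertex $r+1$ is adjacent to $1,\dots,\ell$ but not to $0$. In particular, $0$ and $1$ are on different nodes. For $1\le i<\ell$, the vertex $i-r$ belongs to the graph, and is adjacent to $0$ and $i$ but not to $i+1$. Lemma~\ref{lem:median}, with $(z,x,x',y,w)=(0,\,i,\,i+1,\,i-r,\,r+1)$, gives $d(0,i)<d(0,i+1)$. As $0$ and $\ell$ are adjacent,
\[
1\le d(0,1)<d(0,2)<\dots<d(0,\ell)\le r .
\]
For $J$, this forces $d(0,i)=i$ for $1\le i\le r$, and so $m(b)\le1$. For $I$ with $m(b)\ge2$, it forces $d(0,i)=i+1$ for $1\le i\le r-1$.

In both cases $d(0,r-1)=d(0,r-2)+1$, because $r-2\ge1$. Hence $r-2$ and $r-1$ lie on opposite sides of the bipartition of the tree, and their distances to $t$ are different. Both distances are at most $r$, so $m(t)\le r-1$.
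\end{proof}

\subsection{The Placements}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
By definition, $Q$ is a placement of $J$, and hence of $I$. It has $m(b)\ge1$ and $m(t)=r-1$, and the only vertex within distance $r-1$ of $t$ is the vertex $r-1$.

To \emph{lift} a vertex $v$, attach a new leaf to its node and move $v$ there. This adds $1$ to the distance from $v$ to every other vertex and changes no other distance. The result is again a placement if no vertex was at distance exactly $r$ from $v$.

Since $r\ge3$, we have $d_Q(0,t)=2r-2>r$ and $2r-1>r+1$. So the only vertex of $J$ at distance $r$ from $0$ is $r$, and the only one at distance $r$ from $r-1$ is $-1$. These are the two vertices missing from $I$. In $I$ we may therefore lift $0$, which gives a left placement, or lift $r-1$, which gives a right placement.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Linear Leaf Powers}\label{sec:linear}

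A \emph{leg} is a path attached to a tree by one of its ends. A tree is a subdivided caterpillar exactly when it consists of a central path with legs attached to it.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Keep the path of $Q$ from $b$ to $t$, and put each remaining vertex of $J$ at the far end of its own leg. A vertex $i<0$ gets a leg of length $|i|$ at the node $0$. The vertices $r$ and $r+1$ get legs of lengths $1$ and $2$ at the node $r-1$. Define $J'$, $I'$ and $H'_n$ from this tree as $J$, $I$ and $H_n$ were defined from $Q$.

The only distances that change are those between two negative vertices, and the distance from $r$ to $r+1$, which becomes $3\le r$. So $J'$ differs from $J$ only in edges between negative vertices. The proof of Lemma~\ref{lem:forced} does not use these edges, and the proof of Lemma~\ref{lem:exist} examines only distances from $0$, $r-1$ and $t$. Both lemmas, and hence Lemma~\ref{lem:chain}, hold for the new graphs.

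In each placement from Lemma~\ref{lem:exist}, the tree is now the path from $b$ to $t$ with legs attached, and every vertex off this path is at the far end of its own leg. The construction in Lemma~\ref{lem:chain} joins these paths end to end into one central path. When we pass to a leaf root, each new leaf either extends a leg or forms a new one. Thus $I'$, $J'$ and all the graphs $H'_n-c_p$ are linear $k$-leaf powers, while $H'_n$ is not even a $k$-leaf power. The proof of Theorem~\ref{thm:main} now applies with the linear $k$-leaf powers in place of $\L(k)$.
\end{proof}

\section{Conclusion}

The obstruction comes down to a count. Each of the $n+1$ cut vertices $c_j$ needs one extra unit of distance on one of its sides. Each of the $n$ copies of $I$ can supply this unit at either of its ends, but not at both, and the two copies of $J$ cannot supply it at all.

The graphs $H_n$ are in fact interval graphs. The cliques $\{i,\dots,i+r\}$ for $i=1-r,\dots,1$, followed by $\{r-2,r-1,r,t\}$, cover the edges of $J$. Each vertex occurs in consecutive cliques, with $b$ in the first and $t$ in the last. These lists restrict to $I$ and concatenate along the chain, giving an interval model of $H_n$. By Lemma~\ref{lem:chain}, for $k\ge5$ no finite list of forbidden induced subgraphs characterizes the $k$-leaf powers even among interval graphs, one of the subclasses suggested for study in~\cite{DLNV}. We have not determined the minimal obstructions themselves.

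\end{document}
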